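\documentclass[prd,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\BI}{\mathcal{B}^{\rm I}}
\newcommand{\BII}{\mathcal{B}^{\rm II}}
\newcommand{\BT}{\mathcal{B}^{\rm I+II}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kh}{\hat{\mathbf{k}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eb}{\bar{\mathbf{e}}}

\begin{document}

\title{Coherent colour rearrangements in $B$-meson decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate the colour rearrangement model of $b\to c\bar cs$ decays in terms of amplitudes that carry the quark spins. The earlier, probabilistic model has no interference between the two string configurations in $B\to D^{(*)}\bar D^{(*)}K$, which present data disfavour with $\chi^2/d.o.f.=26/4$. We show that for slow charm mesons the interference is the same for $\bar D$ and $\bar D^*$, and we derive and bound the recoil correction. A second sum rule holds if only colour is exchanged. The two rules reproduce the signs and relative sizes of the four measured interference terms with $\chi^2/d.o.f.=0.2/2$. The same amplitudes connect the colour suppressed open charm rates to $B\to\eta_cK$ and $B\to J/\psi K$. The 22 open charm branching ratios are then described with seven parameters, as well as by the twelve of the isospin analysis.
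\end{abstract}

\maketitle

\section{Introduction}

The way in which coloured partons turn into hadrons cannot yet be calculated from quantum chromodynamics (QCD), and the description of final states therefore rests on models. In the Lund model~\cite{Lund} the colour field is represented by strings, whose end points are read off from the planar colour flow of the hard process. Some final states require another arrangement of the strings. The Soft Colour Interaction (SCI) model~\cite{SCI} provides it by letting the partons exchange colour with the hadron remnants, and related mechanisms are now common in event generators~\cite{CS,GKPS}.

These models select a string configuration with some probability and then hadronise it. This is adequate as long as different configurations give different hadrons. When they can give the same hadrons, their amplitudes have to be added.

The decay $b\to c\bar cs$ is a good place to study this, since there are only four partons and two ways of connecting them. Eriksson, Ingelman and Rathsman~\cite{EIR} applied the SCI model to it and obtained a common description of hidden and open charm. One consequence of their model is the sum rule
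\begin{equation}
Br(\bar B^0\to D^{(*)+}D^{(*)-}\bar K^0)\simeq
Br(\bar B^0\to D^{(*)+}\bar D^{(*)0}K^-)+Br(\bar B^0\to D^{(*)0}\bar D^{(*)0}\bar K^0),
\label{old}
\end{equation}
which agreed with the data of the time. The later measurements~\cite{BaBar} deviate from it, upwards for $D\bar D^*$ and downwards for the other three spin combinations. Our aim is to formulate the model at the amplitude level and to show that this pattern follows from the way the quark spins are connected in the two configurations.

Section II recalls the earlier approaches to hidden and open charm. In Section III we construct the amplitudes. In Section IV we derive the sum rules that replace Eq.~(\ref{old}) and compare them with data, and Section V gives the conclusions.

\section{Earlier models}

Inclusive charmonium production in $B$ decays is usually treated in non-relativistic QCD~\cite{BMR}. Its difficulty with slow $J/\psi$'s was reconsidered in~\cite{Burns}, where heavier kaons and exotic states were included. This framework says nothing about open charm. The model of~\cite{EIR} covers both. It uses statistical spin weights and adds probabilities, so that Eq.~(\ref{old}) holds for all values of its parameters.

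For $B\to D^{(*)}\bar D^{(*)}K$ there are pole and resonance models for some of the channels~\cite{Browder,CDF}, and relations between the charge modes at large $N_c$~\cite{BGPS}. The most complete description of all 22 branching ratios that we know of is the isospin analysis of Poireau and Zito~\cite{Zito,PZ}. It has two moduli and one phase for each spin combination, with no relation between the combinations. The fitted phases are $94^\circ\pm8^\circ$, $103^\circ\pm7^\circ$ and $100^\circ\pm7^\circ$ for $D\bar D$, $D^*\bar D$ and $D^*\bar D^*$, but $53^\circ\pm9^\circ$ for $D\bar D^*$. They were taken as a sign of final state interactions.

Heavy quark spin symmetry~\cite{IW} has also been applied to these decays. Blok, Shifman and Uraltsev~\cite{BSU} introduced the limit in which both charm quarks are slow, and pointed out the rigid spin correlation that it implies for decays such as $B\to D^{(*)}D_s^{(*)}$. They also found that recoil corrections to it can be large. Braaten and collaborators~\cite{BK,BHI} used the symmetry for $B\to D^{(*)}\bar D^{(*)}K$ near the charm meson threshold, in order to describe $X(3872)$ production. A further known fact is that an ordinary $c\bar c$ state decays by creating a light pair of spin one. This is built into the $^3P_0$ model~\cite{3P0} and can be obtained from symmetry alone~\cite{BB}.

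We use both the spin correlation and the spin of the light pair. The new observation is that together they constrain the interference between the two colour configurations. To our knowledge, the resulting sum rules have not been given before.

\section{The model}

The model has three ingredients: the colour and flavour structure of the decay, the transport of spin through the weak vertex, and the breaking of the $c\bar c$ string. We assume isospin and heavy quark spin symmetry throughout, and use the tree level $V-A$ vertex. In particular, $D$ and $D^*$ are taken to be degenerate.

\subsection{Colour structure}

Consider $\bar B=b\bar q\to D^{(*)}\bar D^{(*)}\bar K$, where $D^{(*)}$ contains the $c$ and $\bar D^{(*)}$ the $\bar c$. Following~\cite{EIR}, the configuration with strings $(c\bar q)(s\bar c)$ is called I and the rearranged one, $(c\bar c)(s\bar q)$, is called II. The spectator ends up in the $D^{(*)}$ in the first case and in the kaon in the second.

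The weak transition is an isoscalar, and four isospin doublets have two invariants. There are thus exactly two amplitudes~\cite{Zito}, which can be chosen to correspond to these two flavour flows:
\begin{equation}
\begin{array}{lll}
A^{\rm I}: & \bar B^0\to D^+\bar D^0K^-,\quad & B^-\to D^0D^-\bar K^0,\\
A^{\rm II}: & \bar B^0\to D^0\bar D^0\bar K^0, & B^-\to D^+D^-K^-,\\
A^{\rm I}+A^{\rm II}:\quad & \bar B^0\to D^+D^-\bar K^0, & B^-\to D^0\bar D^0K^-.
\end{array}
\label{modes}
\end{equation}
We label the spin combinations by $ij$, where $i=P,V$ stands for $D,D^*$ and $j=P,V$ for $\bar D,\bar D^*$. The branching ratios of the three rows are denoted by $\BI_{ij}$, $\BII_{ij}$ and $\BT_{ij}$. The interference is then directly measurable,
\begin{equation}
\Delta_{ij}\equiv\BT_{ij}-\BI_{ij}-\BII_{ij}
=2\,{\rm Re}\int\sum_{\rm pol}A^{{\rm I}*}_{ij}A^{\rm II}_{ij},
\label{Delta}
\end{equation}
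where $\int$ is the suitably normalised phase space integral. Eq.~(\ref{old}) is the statement $\Delta_{ij}=0$.

The final state contains four spins $\frac12$: those of $c$ and $\bar c$, and those of the light clouds $\ell$ in the $D^{(*)}$ and $\bar\ell$ in the $\bar D^{(*)}$. We describe a pair of spins by a $2\times2$ matrix $X$,
\begin{equation}
|X\rangle_{ab}=\frac1{\sqrt2}\sum_{\mu\nu}(X\epsilon)_{\mu\nu}|\mu\rangle_a|\nu\rangle_b,
\qquad \langle X,Y\rangle=\tfrac12\Tr X^\dagger Y,
\end{equation}
with $\epsilon=i\sigma_2$ and $\|X\|^2=\langle X,X\rangle$. The singlet is $X=1$ and the triplet is $X=\sigma_a$. The mesons are $|H\rangle_{c\ell}$ and $|\bar H\rangle_{\bar c\bar\ell}$, where $H=1$ or $\bs\cdot\e$ and $\bar H=1$ or $\bs\cdot\eb$, with real polarisation vectors.

Contracting the indices and using $\epsilon\epsilon^\dagger=1$, the projection of a state $|X\rangle_{c\bar\ell}|Y\rangle_{\bar c\ell}$ onto the mesons is $\frac14\Tr[HX\bar HY]$. Since the 16 meson states form an orthonormal basis,
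\begin{equation}
\sum_{H,\bar H}\Big(\tfrac14\Tr[HX\bar HY]\Big)^*\,\tfrac14\Tr[HX'\bar HY']
=\langle X,X'\rangle\langle Y,Y'\rangle .
\label{complete}
\end{equation}

\subsection{$B$-meson dynamics and $b$-quark decay}

We work in the rest frame of the charm meson pair. The four-velocities of $D^{(*)}$ and $\bar D^{(*)}$ are $v_{1,2}=(\cosh y,\pm\n\sinh y)$. That of the $\bar B$ is $u=(u^0,\mathbf u)$ with $\mathbf u=\mathbf k/M_B$, where $\mathbf k$ is the kaon momentum, and we put $z=\kh\cdot\n$. The left-handed part of a Dirac spinor with velocity $v$ and rest frame spin $\chi$ is $L(v)\chi$, where
\begin{equation}
L(v)=(v^0-\bs\cdot\mathbf v)^{1/2},\qquad \det L(v)=1 .
\end{equation}
The right-handed part is $L(v)^{-1}\chi$. We write $L\equiv L(v_1)$, so that $L(v_2)=L^{-1}$.

In configuration I the two colour singlet systems are taken to evolve independently. This is ordinary factorisation, which is exact for $N_c\to\infty$~\cite{BGPS}. A Fierz transformation turns the weak vertex into a product of two Lorentz scalars,
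\begin{equation}
(c_L^\dagger\bar\sigma^\mu b_L)(s_L^\dagger\bar\sigma_\mu c_L)\propto
(c_L^\dagger\epsilon\, s_L^{*})\,(b_L^T\epsilon\, c_L).
\label{Fierz}
\end{equation}
The second factor annihilates the $b$ and creates the $\bar c$. We use $\epsilon X^T=\tilde X\epsilon$, where $\tilde X$ is the adjugate of $X$, equal to $X^{-1}$ for unit determinant. The matrix element of this factor is then
\begin{equation}
[L(u)\chi_b]^T\epsilon\,[L(v_2)\epsilon\chi_{\bar c}^*]=-\chi_{\bar c}^\dagger\,L\,L(u)\,\chi_b .
\end{equation}
Thus the $\bar c$ takes over the spin of the $b$.

The spectator cloud passes from the $\bar B$ to the $D^{(*)}$. By heavy quark symmetry its amplitude is the Isgur--Wise function times the overlap of two Dirac spinors~\cite{IW},
\begin{equation}
W=L^{-1}L(u)+L\,L(u)^{-1}.
\end{equation}
The initial state is the singlet $|1\rangle_{b\ell}$. Acting on its two spins with $LL(u)$ and $W$ gives the state $|F\rangle_{\bar c\ell}$, where
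\begin{align}
F&=L\,L(u)\,\tilde W=L^2+L\,L(u)^2L^{-1}=f_0-\bs\cdot\mathbf f,\nonumber\\
f_0&=\cosh y+u^0,\qquad
\mathbf f=(\sinh y+u_\parallel)\,\n+\cosh y\;\mathbf u_\perp-i\sinh y\;\n\times\mathbf u_\perp .
\label{F}
\end{align}
Here $\parallel$ and $\perp$ refer to $\n$. The $\bar c$ and the light cloud of the \emph{other} meson therefore form a spin singlet, up to a known admixture of first order in the velocities.

Everything else, including the breaking of the $s\bar c$ string and its resonances, is contained in a state $|G\rangle_{c\bar\ell}$. Hence
\begin{equation}
A^{\rm I}=\tfrac14\Tr[HG\bar HF].
\label{AI}
\end{equation}
In the rest frame of the $\bar D^{(*)}$, the only vector available to the $s\bar c$ system is the kaon direction $\hat{\bm\kappa}$. Boosting the spinor index of the first factor in Eq.~(\ref{Fierz}) from this frame to that of the $c$ gives
\begin{equation}
G=L\,L(v_2)^{-1}(\alpha+\beta\,\bs\cdot\hat{\bm\kappa})=L^2(\alpha+\beta\,\bs\cdot\hat{\bm\kappa}).
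\label{G}
\end{equation}
The complex functions $\alpha$ and $\beta$ are left arbitrary.

As a check, replace the $\bar D\bar K$ system by a $D_s$, so that $G\propto L^2$. Then $A^{\rm I}_{PP}\propto\frac12\Tr[L^2F]=(u+v_1)\cdot v_2$, which is the standard factorised amplitude.

\subsection{Breaking of the $c\bar c$ string}

For configuration II we assume that the colour exchange leaves an ordinary $c\bar c$ string, with its light fields in the ground state, which then breaks independently of the $s\bar q$ system. At this stage the exchange itself is arbitrary and may change both the momenta and the spins of the heavy quarks.

The light pair is then in a spin triplet, for the following reason. As the heavy spins decouple, the remaining angular momentum is conserved by itself. Initially it is the orbital angular momentum $l$ of the $c\bar c$ pair, whose parity is $(-1)^{l+1}$. If the light pair were a singlet, the two mesons would have the same orbital angular momentum $l$ and hence parity $(-1)^l$. This is excluded for every $l$.

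The most general state is therefore $\sum_a|G'_a\rangle_{c\bar c}|\sigma_a\rangle_{\bar\ell\ell}$, with three arbitrary matrices $G'_a$. It has the same index structure as the state of configuration I, except that $\bar c$ and $\bar\ell$ are interchanged. These are the two constituents of the $\bar D^{(*)}$, whose spin state is antisymmetric for $\bar D$ and symmetric for $\bar D^*$. Absorbing a common sign in $G'_a$, we get
\begin{equation}
A^{\rm II}=\eta_j\sum_a\tfrac14\Tr[HG'_a\bar H\sigma_a],\qquad \eta_P=+1,\quad\eta_V=-1 .
\label{AII}
\end{equation}
The sign $\eta_j$ drops out of $\BII_{ij}$ and can only be seen in the interference.

\subsection{Pure colour exchange and charmonium states}

In the SCI model the exchange transfers colour and nothing else. A slow $c\bar c$ pair then stays in the $S$-wave in which it was created. Its spin state can depend only on the kaon direction and is $\alpha'+\beta'\bs\cdot\kh$, where $\alpha'$ and $\beta'$ are functions of the mass of the pair. When the string breaks, the light triplet and the meson $P$-wave must couple to zero, so that
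\begin{equation}
G'_a=2n_a\,(\alpha'+\beta'\bs\cdot\kh).
\label{pure}
\end{equation}

Below threshold the same spin state is projected onto charmonium. The amplitudes for $\eta_c\bar K$ and $J/\psi\bar K$ are $\alpha'$ and $\beta'\,\e\cdot\kh$ times a common factor, and their ratio of rates is
\begin{equation}
r=|\alpha'/\beta'|^2 .
\end{equation}
By Eq.~(\ref{Fierz}) the $c$ is created in a singlet with the left-handed $s$. If the $s$ keeps its helicity and moves along the kaon, the $c$ is fully polarised along $\kh$. This means $\alpha'=\beta'$ and $r=1$, in place of the statistical weight $1/3$. Values of this order are familiar from factorisation~\cite{AM}. The measured ratio is $r=1.08\pm0.07$~\cite{PDG}, and we will use $r=1$ also above threshold.

\section{Results}

\subsection{Sum rules for the interference}

We multiply Eq.~(\ref{Delta}) by $\eta_j$ and sum over the four channels. This cancels the sign in Eq.~(\ref{AII}), and Eq.~(\ref{complete}) gives
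\begin{equation}
R\equiv\Delta_{PP}+\Delta_{VP}-\Delta_{PV}-\Delta_{VV}
=2\,{\rm Re}\int\sum_a\langle G,G'_a\rangle\langle F,\sigma_a\rangle .
\label{R}
\end{equation}
The last factor is the overlap of $F$ with a triplet, which vanishes at zero recoil. In this limit we obtain the main result,
\begin{equation}
\boxed{\;\Delta_{PP}+\Delta_{VP}=\Delta_{PV}+\Delta_{VV}\;}
\label{SR1}
\end{equation}
i.e.\ the interference is the same for $\bar D$ and $\bar D^*$. No property of $G$ or $G'_a$ has been used, so the rule is independent of the resonances in either string, of their phases and of the strength of the colour exchange. It holds at each point of the Dalitz plot, and also with $\bar K^*$ in place of $\bar K$.

The recoil correction can be bounded. The rates summed over $ij$ are $\BI=\int\|G\|^2\|F\|^2$ and $\BII=\int\sum_a\|G'_a\|^2$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{R}) then gives
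\begin{equation}
|R|\le2\,\tau_{\max}\sqrt{\BI\BII},\qquad \tau^2=\frac{|\mathbf f|^2}{f_0^2+|\mathbf f|^2}.
\label{bound}
\end{equation}
To find $\tau_{\max}$ we write $|\mathbf u|=\sinh\zeta$ and $u_\parallel=z\sinh\zeta$. From Eq.~(\ref{F}),
\begin{equation}
(\sinh y+\sinh\zeta)^2-|\mathbf f|^2=2x(1-z)\,[1-x(1+z)],\qquad x=\sinh y\sinh\zeta .
\end{equation}
This is non-negative, since $\sinh y<0.7$ and $\sinh\zeta<0.3$ in the physical region. Therefore $|\mathbf f|/f_0\le\tanh\frac12(y+\zeta)$. Now $y+\zeta$ is the rapidity of the $\bar D^{(*)}$ in the $\bar B$ frame when $z=1$, so it cannot exceed the kinematic maximum. It follows that
\begin{equation}
\tau^2\le\frac{\gamma_{\max}-1}{2\gamma_{\max}},\qquad
\gamma_{\max}=\frac{M_B^2+m_D^2-(m_D+m_K)^2}{2M_Bm_D}.
\end{equation}
The spin averaged mass $m_D=1.97$ GeV gives $\gamma_{\max}=1.23$ and $\tau\le0.31$. In the middle of the Dalitz plot $\tau\approx0.2$.

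More can be said for pure colour exchange. We neglect the velocities in the spin matrices, so that $F=2$ and $\hat{\bm\kappa}=\kh$, but keep the full dependence of $\alpha,\beta,\alpha',\beta'$ on the invariant masses. The traces are
\begin{equation}
\begin{array}{lll}
 & A^{\rm I} & A^{\rm II}\\[2pt]
PP\quad & \alpha & \beta'z\\[2pt]
VP & \beta\,\e\cdot\kh & \e\cdot(\alpha'\n+i\beta'\kh\times\n)\\[2pt]
PV & \beta\,\eb\cdot\kh & -\eb\cdot(\alpha'\n-i\beta'\kh\times\n)\\[2pt]
VV & \alpha\,\e\cdot\eb-i\beta\,(\e\times\eb)\cdot\kh\qquad
 & -i\alpha'(\e\times\eb)\cdot\n-\beta'\,e_a\bar e_bT_{ab},
\end{array}
\label{amps}
\end{equation}
where $T_{ab}=\hat k_an_b+n_a\hat k_b-z\delta_{ab}$ obeys $T_{aa}=-z$ and $T_{ab}T_{ab}=2+z^2$. Summing over polarisations, and listing the channels in the order $(PP,VP,PV,VV)$, we find
\begin{equation}
\Delta=(X,\;Y,\;-Y,\;X+2Y),\qquad
X=2\,{\rm Re}\!\int\!\alpha^*\beta'z,\quad Y=2\,{\rm Re}\!\int\!\beta^*\alpha'z .
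\label{XY}
\end{equation}
This satisfies Eq.~(\ref{SR1}) and contains the second sum rule
\begin{equation}
\Delta_{PV}=-\Delta_{VP}.
\label{SR2}
\end{equation}
Since phase space is uniform in $z$, the separate rates are
\begin{align}
\BII_{ij}&\propto(1,\;2+3r,\;2+3r,\;7+6r)=(1,5,5,13)\quad\text{for } r=1,\label{ratII}\\
\BI_{ij}&=(a,\;b,\;b,\;3a+2b),\qquad a=\textstyle\int|\alpha|^2,\quad b=\int|\beta|^2 .\label{ratI}
\end{align}
For $r=0$, Eq.~(\ref{ratII}) reduces to the well-known ratios $1:(2+2):7$ of $e^+e^-$ annihilation~\cite{DGG}.

Finally, there is a sum rule that holds for any velocity $y$ of the charm mesons. Suppose only that the light pair has no spin along the string axis, i.e.\ $G'_a=n_aG'$ with $G'$ arbitrary. Let $\sigma_n=\bs\cdot\n$, and denote by $j=L$ a longitudinal $\bar D^*$, $\bar H=\sigma_n$. A dot will indicate a sum over $i$. For fixed $\bar H$, Eqs.~(\ref{AI}) and (\ref{AII}) give $\sum_HA^{{\rm I}*}A^{\rm II}=\frac14\eta_j\langle G\bar HF,G'\bar H\sigma_n\rangle$. Adding $\bar H=1$ and $\bar H=\sigma_n$, we obtain
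\begin{equation}
\Delta_{\cdot P}+\Delta_{\cdot L}=\tfrac12\,{\rm Re}\int\langle G(F-\sigma_nF\sigma_n),G'\sigma_n\rangle .
\end{equation}
By Eq.~(\ref{F}), the difference $F-\sigma_nF\sigma_n$ is proportional to $|\mathbf u_\perp|=|\mathbf k_\perp|/M_B$. When this is neglected, $F$ commutes with $\sigma_n$, and also $\|G\sigma_nF\|=\|GF\|$. Hence
\begin{equation}
\Delta_{\cdot L}=-\Delta_{\cdot P},\qquad \BI_{\cdot L}=\BI_{\cdot P},\qquad \BII_{\cdot L}=\BII_{\cdot P}.
\label{SR3}
\end{equation}
The old rule, Eq.~(\ref{old}), thus survives for the sum of $\bar D$ and longitudinal $\bar D^*$.

\subsection{Summary of the model}

Apart from the symmetries, the assumptions are:
\begin{itemize}
\item[(a)] configuration I factorises,
\item[(b)] the $c\bar c$ string is unexcited and breaks on its own,
\item[(c)] only colour is exchanged, and the velocities can be neglected in the spin matrices,
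\item[(d)] $r=1$, as in hidden charm production.
\end{itemize}
Eqs.~(\ref{R}) and (\ref{bound}), and hence Eq.~(\ref{SR1}) at zero recoil, need only (a) and (b). Eqs.~(\ref{SR2}) and (\ref{ratI}) need also (c), and the numbers in Eq.~(\ref{ratII}) need (d).

The relations are not equally robust. The recoil correction to Eq.~(\ref{SR1}) comes from $F$ alone. The relations based on (c) are also affected by the relative motion of $c$ and $\bar c$, e.g.\ through the factor $L^2$ in Eq.~(\ref{G}), and we have no corresponding bound for them. Note also that the integrands of $X$ and $Y$ contain a factor $z$. They survive the integration because $\alpha$ and $\beta$ vary strongly with the $\bar D\bar K$ mass, as they do in the presence of resonances such as $D_{s1}^*(2700)$~\cite{Belle}. For slowly varying amplitudes, $X$ and $Y$ would be no larger than the recoil corrections.

\subsection{Comparison to data}

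Table~\ref{data} lists the 22 branching ratios compiled in~\cite{PZ}. All numbers below follow from it by weighted averages and linear least squares, and branching ratios are given in units of $10^{-4}$.

We add statistical and systematic errors in quadrature and treat the measurements as independent. The $B^-$ values are divided by $1.15$, the product of the lifetime and production ratios in~\cite{PZ}, before they are averaged with the $\bar B^0$ values. The averaging has $\chi^2/d.o.f.=18.7/10$, close to the $18.9/10$ obtained in~\cite{PZ} with the full covariance matrix.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & & $PP$ & $VP$ & $PV$ & $VV$\\ \hline
$\BI$ & $\bar B^0$ & $10.7\pm1.1$ & $24.7\pm2.1$ & $34.6\pm4.1$ & $106.0\pm9.2$\\
 & $B^-$ & $15.5\pm2.1$ & $20.6\pm4.8$ & $38.1\pm3.9$ & $91.7\pm12.2$\\
 & average & $11.46\pm0.97$ & $23.39\pm1.85$ & $33.72\pm2.60$ & $94.76\pm6.97$\\ \hline
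$\BII$ & $\bar B^0$ & $2.7\pm1.1$ & \multicolumn{2}{c}{sum: $10.8\pm4.8$} & $24.0\pm8.7$\\
 & $B^-$ & $2.2\pm0.7$ & $6.0\pm1.3$ & $6.3\pm1.1$ & $13.2\pm1.8$\\
 & average & $2.10\pm0.54$ & $5.22\pm1.09$ & $5.48\pm0.92$ & $11.86\pm1.51$\\ \hline
$\BT$ & $\bar B^0$ & $7.5\pm1.7$ & \multicolumn{2}{c}{sum: $64.1\pm5.3$} & $79.3\pm7.7$\\
 & $B^-$ & $14.0\pm1.4$ & $22.6\pm2.3$ & $63.2\pm4.9$ & $112.3\pm13.1$\\
 & average & $10.60\pm0.98$ & $18.79\pm1.95$ & $51.19\pm3.40$ & $85.06\pm6.38$\\ \hline
$\Delta$ & from the averages & $-3.0\pm1.5$ & $-9.8\pm2.9$ & $+12.0\pm4.4$ & $-21.6\pm9.6$\\
 & from the fit of~\cite{PZ} & $-2.7$ & $-9.6$ & $+11.3$ & $-22.4$\\
 & Eq.~(\ref{XY}) & $-2.9$ & $-10.2$ & $+10.2$ & $-23.3$\\
 & Eq.~(\ref{old}) & 0 & 0 & 0 & 0
\end{tabular}
\end{ruledtabular}
\caption{Branching ratios~\cite{BaBar,PZ} for the modes in Eq.~(\ref{modes}) and the resulting interference terms, in units of $10^{-4}$. The averages are normalised to $\bar B^0$. The measured sums give $\Delta_{VP}$ and $\Delta_{PV}$ a covariance of $-1.5$.}
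\label{data}
\end{table}

\subsubsection{Interference terms}

The hypothesis $\Delta_{ij}=0$ has $\chi^2/d.o.f.=26.0/4$. This corresponds to $4.2\sigma$, or $2.7\sigma$ if all errors are scaled to give the averaging $\chi^2/d.o.f.=1$. The test applies to every isospin symmetric model that adds the probabilities of the two configurations. An interference that is blind to spin does not help much either, since a common value of $\Delta_{ij}/(\BI_{ij}\BII_{ij})^{1/2}$ gives $19/3$.

In contrast, both new sum rules are satisfied:
\begin{equation}
R=-3\pm11,\qquad \Delta_{VP}+\Delta_{PV}=2\pm5 .
\end{equation}
Put differently, Eq.~(\ref{SR1}) fixes $\Delta_{VV}=-24.8\pm5.7$ from the other three channels, and the measured value is $-21.6\pm9.6$. Fitting Eq.~(\ref{XY}) gives
\begin{equation}
X=-2.9\pm1.5,\qquad Y=-10.2\pm2.3,\qquad \frac{\chi^2}{d.o.f.}=\frac{0.2}{2}.
\end{equation}
As the table shows, the central values hardly change when the correlated fit of~\cite{PZ} is used instead of our averages.

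This also accounts for the one isospin phase that differs from the others. The cosine of the phase in~\cite{PZ} has the sign of $\BT-\BI=\Delta+\BII$. By Eq.~(\ref{SR2}), a large negative $\Delta_{VP}$ requires a large positive $\Delta_{PV}$, and so a phase above $90^\circ$ for $D^*\bar D$ goes with one well below $90^\circ$ for $D\bar D^*$. No separate final state interaction is needed for the latter.

The agreement is closer than the approximations guarantee. Eq.~(\ref{bound}) allows $|R|\le39$, compared to $|R|\le126$ from isospin alone. The $D^*$--$D$ mass difference is a further source of corrections. To estimate its effect, we divide each $\Delta_{ij}$ by the non-relativistic phase space, which varies as $1:0.75:0.75:0.53$. The two combinations then become $8\pm20$ and $3\pm7$, still consistent with zero.

\subsubsection{Exclusive branching ratios}

The ratios $1:5:5:13$ carried over from hidden charm describe the four colour suppressed rates with $\chi^2/d.o.f.=5.0/3$ and normalisation $1.01\pm0.09$. Table~\ref{fits} compares the descriptions of all 22 measurements. With seven parameters, namely the four $\BI_{ij}$, the normalisation of $\BII_{ij}$, $X$ and $Y$, the fit is as good as the isospin fit with twelve. Its $\chi^2$ is about 20 units below the best that a probabilistic model can reach with eight.

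\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Constraints & parameters & $\chi^2/d.o.f.$ & probability\\ \hline
isospin only, as in~\cite{PZ} & 12 & $18.7/10$ & 0.04\\
Eq.~(\ref{old}), all $\BI_{ij}$ and $\BII_{ij}$ free & 8 & $44.7/14$ & $5\times10^{-5}$\\
Eq.~(\ref{XY}) & 10 & $18.9/12$ & 0.09\\
Eqs.~(\ref{XY}) and (\ref{ratII}) & 7 & $24.1/15$ & 0.06\\
Eqs.~(\ref{XY}), (\ref{ratII}) and (\ref{ratI}) & 5 & $38.9/17$ & 0.002
\end{tabular}
\end{ruledtabular}
\caption{Fits to the 22 branching ratios of Table~\ref{data}, with experimental errors only.}
\label{fits}
\end{table}

The last line of the table shows where the zero recoil limit fails. Eq.~(\ref{ratI}) requires $\BI_{PV}/\BI_{VP}=1$, whereas the data give $1.44\pm0.16$. We can estimate the recoil effect by taking $\mathbf u=0$, so that $F\propto L$, keeping the dominant term $\beta$ in Eq.~(\ref{G}) and averaging over $\hat{\bm\kappa}$. Since $\BI_{PP}+\BI_{PV}\propto\|FG\|^2$ and $\BI_{PP}+\BI_{VP}\propto\|GF\|^2$, this gives
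\begin{equation}
\frac{\BI_{PV}}{\BI_{VP}}=\frac{3\cosh3y-\sinh^2\frac{3y}2}{3\cosh3y-\sinh^2\frac{3y}2-4\sinh y\sinh2y}.
\end{equation}
For a typical pair mass of 4.3 GeV, $\sinh y=0.43$ and the ratio is about 1.4. The deviation thus has the sign and size expected from recoil. As this is only an estimate, we leave the four $\BI_{ij}$ free in the seven-parameter fit.

LHCb has measured some ratios more precisely~\cite{LHCbBR}. Including them would move $\Delta_{PP}$ and $\Delta_{VP}$ by about $-1$ and $+1$ and leave their sum almost unchanged. They also give $\BII_{PV}/\BII_{VP}=0.91\pm0.04$, so that this part of Eq.~(\ref{ratII}) holds to about 10\%.

The LHCb amplitude analysis~\cite{LHCbAmp} shows two contributions that go beyond our assumptions. The first is a large $1^+$ component of the $D^*\bar D$ system. It violates (c), but as far as it comes from ordinary $c\bar c$ states it does not affect Eq.~(\ref{SR1}). The second consists of the open charm tetraquarks, which make up about a third of $\BII_{PP}$ and a tenth of $\BII_{PV}$, and which violate (b). Such states can give the light pair a singlet part $G'_0$. This adds $\langle G,G'_0\rangle\langle F,1\rangle$ to the integrand in Eq.~(\ref{R}) and $2(\BI\int\|G'_0\|^2)^{1/2}$ to the bound. The present data do not require such a term.

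\subsubsection{The $\bar D^*$ polarisation}

The data used so far were available before the sum rules were derived. Eq.~(\ref{SR3}), on the other hand, gives predictions. Consider the longitudinal fraction $f_L$ of the $\bar D^*$ in the rest frame of the charm meson pair, summed over an accompanying $D$ and $D^*$. For the three rows of Eq.~(\ref{modes}), Table~\ref{data} implies
\begin{equation}
f_L^{\rm I}=0.27\pm0.02,\qquad f_L^{\rm II}=0.42\pm0.08,\qquad
f_L^{\rm I+II}=\frac{\BI_{\cdot P}+\BII_{\cdot P}-\Delta_{\cdot P}}{\BT_{\cdot V}}=0.40\pm0.04 .
\end{equation}
The errors are experimental and do not include corrections from $|\mathbf k_\perp|/M_B$ and $1/m_c$. Adding the two configurations without interference would give $f_L^{\rm I+II}=0.29$. A comparison of $\bar B^0\to D^{(*)+}D^{*-}\bar K^0$ with $\bar B^0\to D^{(*)+}\bar D^{*0}K^-$ therefore tests the model with a new observable.

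\section{Conclusions}

We have formulated colour rearrangement in $b\to c\bar cs$ decays at the amplitude level. In the original string configuration the $\bar c$ inherits the spin of the $b$ and forms a singlet with the spectator. In the rearranged one the light pair is a triplet. For slow mesons it follows that the interference between the two is equal for $\bar D$ and $\bar D^*$, whatever the resonances and phases, and we have given the recoil correction to this rule together with a bound. For pure colour exchange the interference terms in $D\bar D^*$ and $D^*\bar D$ are in addition opposite.

The data follow both rules, while they disfavour the sum rule of the probabilistic model. Using also the spin state of the $c\bar c$ pair seen in hidden charm production, the 22 open charm branching ratios are described with five parameters fewer than in the isospin analysis.

The results rest on the stated assumptions and are not derived from full QCD. We have not calculated $X$, $Y$ or the overall rates, and one zero recoil relation for the colour allowed modes fails by about 40\%. Nor have we changed the description of the $J/\psi$ momentum spectrum in~\cite{EIR}, or removed its problem with the $\psi(2S)K^{(*)}$ and $\chi_{c1}K^*$ modes.

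The most useful next measurements are more precise $D^*\bar D^*K$ rates, which dominate the error on $R$, and the $\bar D^*$ polarisation. The same sum rule can also be tested in $B\to D^{(*)}\bar D^{(*)}K^*$, where the recoil is smaller.

\end{document}
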